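\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypoF}{Assumption F}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A finite-horizon Harris theorem for non-conservative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
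The Harris theorem for non-conservative positive semigroups combines drift and minorization conditions with a Harnack inequality which is assumed at all times. We prove that the Harnack inequality is only needed up to an explicit time, optimal up to a logarithmic factor. This gives a necessary and sufficient criterion for exponential convergence in which every hypothesis concerns a bounded time interval. We also obtain a lower bound for the spectral gap which is polynomial in the minorization, Harnack and drift constants, with optimal exponents $2$, $1$ and $3$. When the Harnack constant depends on time, we show that either it stays away from zero or it decays on average at least like $1/n$, and that the normalized semigroup converges as soon as this constant is not summable. The proofs rely on renewal identities for the residual kernel of the minorization. We give applications to quasi-stationary distributions and to perturbations of semigroups.
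\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive semigroups $(M_t)_{t\ge0}$ describe the mean of a branching population, the law of a killed Markov process and the solutions of many linear evolution equations. By analogy with the Perron--Frobenius theorem, one looks for a growth rate $\lambda$, an eigenfunction $h$ and an eigenmeasure $\gamma$ such that
\begin{equation}\label{eq:intro}
\big|\e^{-\lambda t}M_tf(x)-h(x)\gamma(f)\big|\le C\,V(x)\,\e^{-\omega t}\qquad\text{whenever }|f|\le V,
\end{equation}
where $V$ is a weight on the state space. For Markov semigroups, Harris's theorem derives \eqref{eq:intro} from a drift inequality and a minorization. Much of its usefulness comes from the fact that both are checked at one fixed time.

Bansaye, Cloez, Gabriel and Marguet \cite[Theorem 2.1]{BCGM} characterized \eqref{eq:intro} without conservation of mass, building on work of Champagnat and Villemonais \cite{CV16,CV23}. Three of their four hypotheses concern a fixed time $\tau$. They are the drift inequalities
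\[
M_\tau V\le\alpha V+\theta\1_K\psi,\qquad M_\tau\psi\ge\beta\psi,\qquad\alpha<\beta,
\]
and a minorization on the set $K$ by a probability measure $\nu$, with a constant $c$. The fourth one is the Harnack inequality
\begin{equation}\label{eq:A4}
\nu\Big(\frac{M_{n\tau}\psi}{\psi}\Big)\ge d\,\sup_K\frac{M_{n\tau}\psi}{\psi}\qquad\text{for all }n\ge1 .
\end{equation}
It cannot be dropped. However, it is already a statement about the long time behavior of $M$, which is what the theorem is meant to describe. We determine here how much of \eqref{eq:A4} is needed, and which rate of convergence the constants guarantee.

\medskip

{\bf Main results and ideas of the proof.} Set $\Lambda=\theta/(c(\beta-\alpha))$, with the harmless convention $\theta\ge c\beta$. Theorem~\ref{th:main} improves \cite[Theorem 2.1]{BCGM} in its hypotheses and in its conclusion. First, it suffices to check \eqref{eq:A4} for
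\[
n\le n_0=\lceil 6\Lambda/d\rceil\,\lceil\log_2\Lambda\rceil ,
\]
and a horizon of order $\Lambda/d$ is necessary. Second, \eqref{eq:intro} then holds with
\[
\e^{\omega\tau}=1+\frac{c^2\,d\,(\beta-\alpha)^3}{96\,\beta\,\theta\,(\alpha+\theta)}
\]
and a prefactor which is also polynomial. None of the exponents of $c$, $d$ and $\beta-\alpha$ can be lowered. In comparison, the rate given by \cite[Lemma 3.2 and Proposition 3.6]{BCGM} under the full condition \eqref{eq:A4} is $O(d^2)$ as $d\to0$, and it is exponentially small in $1/(\beta-\alpha)$ as $\alpha\to\beta$.

We then let the constant $d=d_n$ depend on $n$. Theorem~\ref{th:dicho} shows that $d_n$ cannot tend to zero slowly: the condition $\liminf nd_n>\Lambda$ already implies \eqref{eq:intro}, whereas $\lim nd_n=\Lambda-2$ does not. Theorem~\ref{th:nogap} shows that the normalized semigroup converges to an eigenmeasure, with a rate, as soon as $\sum d_n=\infty$. This condition is sharp as well. Such an extension to semigroups without spectral gap was proposed in \cite[Section 5.3]{BCGM}.

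The proofs start by dividing $M_\tau$ by its spectral radius and splitting it as $N+s\otimes\eta$, where the rank one part comes from the minorization. The natural candidate for the eigenfunction is $\sum_kN^ks$. We convolve the Harnack inequalities with the tail of the regeneration law, which removes the unknown masses and bounds a partial sum of this series. The drift condition turns a long enough partial sum into a bound for the whole series. The rate comes from a zero-free region for the generating function of the regeneration law. We obtain it by using the drift condition to compare two trigonometric sums.

\medskip

{\bf Applications.} In the criteria of \cite{CV20,CV23} for convergence to a quasi-stationary distribution, a ratio of masses is assumed to be bounded in time. We show that it is enough for this ratio to be $o(n)$. We also give an explicit neighborhood of a semigroup in which the spectral gap persists. This uses the finite horizon, since a multiplicative error on $M_\tau$ affects the two sides of \eqref{eq:A4} by factors which are a priori exponential in $n$.

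\medskip

{\bf State of the art and related works.} Conditions such as \eqref{eq:A4} go back to Del Moral and Miclo \cite{DMM} and to \cite{CV16}. Besides \cite{BCGM}, the closest result is \cite{CV20}, where $\psi$ may vanish and the minorization may hold at another time than the drift. It also assumes a Harnack inequality at all times. Cloez and Gabriel \cite{CG} and Velleret \cite{Vel} derive such inequalities from additional comparisons between the laws of trajectories. Other approaches replace them by absolute continuity, regularity or compactness assumptions, see \cite{DHJ,FGM,Vil}. Here no hypothesis is added to those of \cite{BCGM}.

Time-dependent Harnack constants appear in \cite{BCG,CV18} under a minorization on the whole space. The condition $\sum d_n=\infty$ is due to Bena\"im, Cloez and Panloup \cite{BCP}, who prove uniqueness of the quasi-stationary distribution for Feller kernels on compact spaces. They also exhibit the order $1/n$ in a finite reducible example.

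Several of our tools are classical. The splitting and the series for the eigenelements come from \cite{AN,Num}, and the resolvent formula \eqref{eq:resolvent} is used in \cite{KM}. See \cite{HL} for the spectral study of the residual kernel of a Markov chain, and \cite{HM} for the idea of adding a small multiple of $V$ to a conserved weight. For Markov chains, rates were deduced from zero-free regions by Meyn and Tweedie \cite{MT94}, Baxendale \cite{Bax} and Bednorz \cite{Bed}. The cubic dependence on the drift, and the example showing that it is unavoidable, are known in that setting \cite{Bax,Jer}. To our knowledge the finite horizon, the dichotomy, the non-conservative rate above, and Theorem~\ref{th:nogap} under a local minorization are new.

\medskip

{\bf Outline of the paper.} The three theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:quant} presents the estimates behind them, and Section~\ref{sec:proofs} contains the proofs. The applications and the examples showing optimality are in Section~\ref{sec:appli}. A classical lemma on positive operators is recalled in the appendix.

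\section{Definitions and main results}\label{sec:main}

Let $\X$ be a measurable space and $V:\X\to(0,\infty)$ a measurable function. We write $\B(V)$ for the Banach space of measurable functions with $\|f\|=\sup_\X|f|/V<\infty$. The norm of operators on $\B(V)$ is also denoted by $\|\cdot\|$. Let $\M_+(V)$ be the set of positive measures with $\mu(V)<\infty$, and $\M(V)$ the space of their differences, normed by $\|\mu\|_{\M(V)}=\sup_{\|f\|\le1}|\mu(f)|$. The operator $f\mapsto\mu(f)g$ is written $g\otimes\mu$.

The time set $\TT$ is either $\N=\{0,1,\dots\}$ or $[0,\infty)$. By a semigroup we always mean a semigroup $(M_t)_{t\in\TT}$ of positive kernels on $\X$ such that $t\mapsto\|M_t\|=\|M_tV\|$ is finite and locally bounded.

\subsection{Assumptions and finite-horizon criterion}

\begin{hypoF}
There are a time $\tau\in\TT\setminus\{0\}$, constants $\beta>\alpha>0$, $c\in(0,1]$ and $\theta\ge c\beta$, a measurable function $0\le\psi\le V$, a measurable set $K\subset\{\psi>0\}$ and a probability measure $\nu$ with $\nu(K)=1$ such that
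\begin{enumerate}[label=(F\arabic*),parsep=2mm]
\item\label{F1} $M_\tau V\le\alpha V+\theta\1_K\psi$;
\item\label{F2} $M_\tau\psi\ge\beta\psi$;
\item\label{F3} $M_\tau(f\psi)\ge c\beta\,\nu(f)\,\psi$ on $K$, for all measurable $f\ge0$;
\item\label{F4} for some $d\in(0,1]$, we have $d_n\ge d$ for $1\le n\le n_0=\lceil6\Lambda/d\rceil\lceil\log_2\Lambda\rceil$, where
\[
d_n=\frac{\nu(M_{n\tau}\psi/\psi)}{\sup_K(M_{n\tau}\psi/V)}\qquad\text{and}\qquad\Lambda=\frac{\theta}{c(\beta-\alpha)}>1 .
\]
\end{enumerate}
\end{hypoF}

Assumption A of \cite{BCGM} implies Assumption F with the same constants, after $\theta$ is replaced by $\max(\theta,c\beta)$. Indeed, the drift conditions are identical, their minorization $M_\tau(f\psi)\ge c\,\nu(f)M_\tau\psi$ on $K$ gives \ref{F3}, and \eqref{eq:A4} gives $d_n\ge d$ for all $n$. We do not need their conditions $\psi>0$ on $\X$ and $\sup_KV/\psi<\infty$.

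We call \emph{eigentriplet} a triplet $(\gamma,h,\lambda)\in\M_+(V)\times\B(V)\times\R$ such that $h\ge0$, $\gamma(h)=\|h\|=1$, and $\gamma M_t=\e^{\lambda t}\gamma$, $M_th=\e^{\lambda t}h$ for all $t\in\TT$.

\begin{theo}\label{th:main}
i) Under Assumption F, there is a unique eigentriplet with $\gamma(\psi)>0$. It satisfies $h>0$ on $K$ and $\beta\le\e^{\lambda\tau}\le\alpha+\theta$. For all $t\in\TT$ and $\mu\in\M(V)$,
\begin{equation}\label{eq:main}
\big\|\e^{-\lambda t}\mu M_t-\mu(h)\gamma\big\|_{\M(V)}\le C_\tau\,\frac{16\Lambda}{d\,\eps}\,(1+\eps)^{-\lfloor t/\tau\rfloor}\,\|\mu\|_{\M(V)},
\end{equation}
where
\begin{equation}\label{eq:eps}
\eps=\frac{c^2\,d\,(\beta-\alpha)^3}{96\,\beta\,\theta\,(\alpha+\theta)}\qquad\text{and}\qquad C_\tau=\sup_{u\in\TT,\ u<\tau}\beta^{-u/\tau}\|M_u\|.
\end{equation}
ii) Conversely, if an eigentriplet satisfies $\|\e^{-\lambda t}M_t-h\otimes\gamma\|\to0$, then Assumption F holds for some $\tau$ with $\psi=h$, $\beta=2\alpha=\e^{\lambda\tau}$, $\theta=\beta\gamma(V)$, $c=1/2$ and $d=1$.
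\end{theo}

The new part is {\it i)}. Part {\it ii)} is a variant of the converse statements in \cite{BCGM,CV20}, included to show that the criterion remains necessary when $h$ vanishes.

\subsection{Time-dependent Harnack constants}

We now drop \ref{F4} and describe the possible behaviors of the sequence $(d_n)$.

\begin{theo}\label{th:dicho}
Under \ref{F1}--\ref{F3}, exactly one of the following holds.
\begin{enumerate}[label=(\alph*),parsep=1mm]
\item $\inf_nd_n>0$, and thus Theorem~\ref{th:main} i) applies.
\item $d_n\to0$ and, for every finite set $I$ of positive integers,
\begin{equation}\label{eq:product}
\prod_{n\in I}\Big(1+\frac{d_n}{\Lambda}\Big)\le1+\Lambda\,\#I .
\end{equation}
\end{enumerate}
In particular, each of the conditions $\limsup d_n>0$ and $\liminf nd_n>\Lambda$ implies exponential convergence.
\end{theo}

Thus, if no rate is required, the Harnack inequality may be checked at any sufficiently large finite set of times. The next result also covers a part of case (b). For $\mu\in\M_+(V)$ with $\mu(\psi)>0$, set $[\mu]=\mu(V)/\mu(\psi)\ge1$.

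\begin{theo}\label{th:nogap}
Assume \ref{F1}--\ref{F3} and $\sum_nd_n=\infty$. Then there is a unique pair $(\bar\gamma,\lambda)\in\M_+(V)\times\R$ such that $\bar\gamma(\psi)=1$ and $\bar\gamma M_t=\e^{\lambda t}\bar\gamma$ for all $t\in\TT$. There are $C,\kappa>0$, depending only on $\alpha,\beta,\theta,c$, such that for all $n\ge0$ and all $\mu\in\M_+(V)$ with $\mu(\psi)>0$,
\[
\Big\|\frac{\mu M_{n\tau}}{\mu M_{n\tau}\psi}-\bar\gamma\Big\|_{\M(V)}\le C\,[\mu]\,\exp\Big(-\kappa\sum_{k<n}d_k\Big).
\]
\end{theo}

In the critical case where $d_n$ is of order $1/n$, this is a polynomial rate.

\section{Quantitative estimates}\label{sec:quant}

Conditions \ref{F1}--\ref{F3} are assumed throughout this section.

\subsection{The residual kernel}\label{ssec:residual}

Let $r$ be the spectral radius of $M_\tau$ on $\B(V)$. By \ref{F1} and \ref{F2}, $\beta\le r\le\alpha+\theta$. We set
\[
T=\frac{M_\tau}{r},\qquad s=\frac{c\beta}{r}\1_K\psi,\qquad\eta(f)=\int_K\frac f\psi\,\dd\nu,\qquad N=T-s\otimes\eta .
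\]
Condition \ref{F3}, applied to $\1_Kf/\psi$, shows that $\eta\in\M_+(V)$ and $0\le N\le T$. In particular the spectral radius of $N$ is at most $1$. With
\[
a=\frac\alpha\beta<1,\qquad b=\frac{\theta}{c\beta}\ge1,\qquad\sigma=\frac{c\beta}{\alpha+\theta}\le1,
\]
we have $\Lambda=b/(1-a)$ and
\begin{equation}\label{eq:drift}
NV\le TV\le aV+bs,\qquad\eta(\psi)=1,\qquad\eta(s)\ge\sigma .
\end{equation}
The candidates for the eigenelements are
\[
h_0=\sum_{k\ge0}N^ks\qquad\text{and}\qquad\pi=\sum_{k\ge0}\eta N^k .
\]
We also use the sequences
\[
m_n=\eta(T^n\psi),\qquad p_n=\eta(N^{n-1}s)\quad(n\ge1),\qquad q_n=1-\sum_{k=1}^np_k,\qquad G_n=\sum_{k=0}^n\eta(N^k\psi).
\]
The measure $\pi$ is always under control, as the first lemma shows.

\begin{lem}\label{lem:prelim}
For all $n\ge0$:
\begin{enumerate}[label=\roman*),parsep=1mm]
\item $\|T^n\psi\|=\sup_K(T^n\psi/V)=m_n/d_n$;
\item $\pi(V)\le\Lambda$, $\pi(s)\le1$, $0<m_n\le\Lambda$ and $0<d_n\le\Lambda$;
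\item $q_n\ge1-\pi(s)\ge0$ and $1=G_0\le G_n\le G_{n+1}\le\Lambda$;
\item $\displaystyle\sum_{k=0}^{n-1}m_{n-1-k}N^ks\le T^n\psi$ \ and \ $\displaystyle\sum_{j=0}^nq_{n-j}m_j=G_n$.
\end{enumerate}
\end{lem}

\subsection{Eigenelements and spectral gap}\label{ssec:eigen}

Everything now depends on whether $h_0$ belongs to $\B(V)$. Condition \ref{F4} is only used to answer this question.

\begin{prop}\label{prop:horizon}
If \ref{F4} holds, then $h_0\le4V/d$.
\end{prop}

Any bound on $h_0$ gives a spectral gap which is inversely proportional to that bound.

\begin{prop}\label{prop:gap}
Assume that $h_0\le HV$ for some $H\ge1$, and set $\eps=\sigma(1-a)^2/(24H\Lambda)$. Then $\eta(h_0)=\pi(s)=1$, $Th_0=h_0$, $\pi T=\pi$, and for all $n\ge0$,
\[
\Big\|T^n-\frac{h_0\otimes\pi}{\pi(h_0)}\Big\|\le\frac{4H\Lambda}{\eps}\,(1+\eps)^{-n}.
\]
\end{prop}

\subsection{Loss of memory}\label{ssec:memory}

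The last estimate requires no information on $h_0$.

\begin{prop}\label{prop:memory}
There are $C,\kappa>0$, depending only on $\alpha,\beta,\theta,c$, such that for all $n\ge0$ and all $\mu,\mu'\in\M_+(V)$ with $\mu(\psi)>0$ and $\mu'(\psi)>0$,
\[
\Big\|\frac{\mu T^n}{\mu T^n\psi}-\frac{\mu'T^n}{\mu'T^n\psi}\Big\|_{\M(V)}\le C\max([\mu],[\mu'])\,\exp\Big(-\kappa\sum_{k<n}d_k\Big).
\]
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary inequalities}

Since $T$ has spectral radius $1$, Lemma~\ref{lem:krein} provides a positive linear functional $\Phi$ on $\B(V)$ with $\Phi(V)=1$ and $\Phi T=\Phi$. Applying it to \eqref{eq:drift} gives $1\le a+b\Phi(s)$, that is,
\begin{equation}\label{eq:Phi}
\Phi(s)\ge1/\Lambda .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:prelim}]
{\it i)} The function $g=T^n\psi$ is nonzero and satisfies $M_\tau g\ge\beta g$. Outside $K$, \ref{F1} gives $\beta g\le\|g\|M_\tau V\le\alpha\|g\|V$. Hence $g/V\le a\|g\|$ outside $K$, so that $\|g\|=\sup_Kg/V$. The second equality is the definition of $d_n$.

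{\it ii)} Iterating the identity $\Phi=\Phi N+\Phi(s)\eta$ yields
\[
\eta(f)\le\pi(f)\le\Phi(f)/\Phi(s)\qquad\text{for }0\le f\in\B(V).
\]
We take $f=V$, $f=s$ and $f=T^nV$, and use \eqref{eq:Phi}. This gives the upper bounds on $\pi(V)$, $\pi(s)$ and $m_n$. Moreover $m_n\ge(\beta/r)^n>0$, and $d_n\le\eta(V)\le\Lambda$ by {\it i)}.

{\it iii)} We have $\sum_kp_k=\pi(s)\le1$ and $G_n\le\pi(V)\le\Lambda$.

{\it iv)} The identity $T^n=N^n+\sum_{k<n}N^k(T-N)T^{n-1-k}$ gives
\[
T^n\psi=N^n\psi+\sum_{k=0}^{n-1}m_{n-1-k}N^ks,
\]
whence the inequality. Integrating against $\eta$, we get $m_n-\sum_{k=1}^np_km_{n-k}=\eta(N^n\psi)$. The sum of these relations from $0$ to $n$ is the announced identity.
\end{proof}

\subsection{Eigenelements and spectral gap: proofs of Section~\ref{ssec:eigen}}

\begin{proof}[Proof of Proposition~\ref{prop:horizon}]
Write $n_0=lJ$ with $l=\lceil6\Lambda/d\rceil$ and $J=\lceil\log_2\Lambda\rceil\ge1$. By \ref{F4} and Lemma~\ref{lem:prelim} {\it i)} and {\it iv)},
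\[
\sum_{k=0}^{j-1}m_{j-1-k}N^ks\le\frac{m_j}{d}V\qquad\text{for }1\le j\le n_0 .
\]
Fix $n\le n_0$, multiply by $q_{n-j}\ge0$ and sum over $1\le j\le n$. Using the identity of Lemma~\ref{lem:prelim} {\it iv)} on both sides, we find
\begin{equation}\label{eq:convolved}
\sum_{k=0}^{n-1}G_{n-1-k}N^ks\le\frac{G_n}{d}V .
\end{equation}
Since $G_{lJ}/G_0\le\Lambda\le2^J$, there is $n\in\{l,2l,\dots,Jl\}$ such that $G_n\le2G_{n-l}$. For this $n$ and $k<l$ we have $G_{n-1-k}\ge G_n/2$. So \eqref{eq:convolved} gives
\begin{equation}\label{eq:partial}
\sum_{k<l}N^ks\le\frac2dV .
\end{equation}
Let $U=\sum_{k<l}N^kV$. By \eqref{eq:drift}, $N^{k+1}V\le aN^kV+bN^ks$. Summing over $k<l$ and using \eqref{eq:partial}, we get $U\le V+aU+(2b/d)V$. As $b/d\ge1$, this implies
\begin{equation}\label{eq:U}
U\le\frac{3\Lambda}{d}V\le\frac l2V .
\end{equation}
For $z\in(0,1)$, the function $g_z=\sum_kz^kN^ks$ belongs to $\B(V)$. For every $0\le j<l$, \eqref{eq:partial} gives
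\[
g_z=\sum_{k<j}z^kN^ks+z^jN^jg_z\le\frac2dV+\|g_z\|\,N^jV .
\]
Averaging over $j$ and using \eqref{eq:U}, we obtain $\|g_z\|\le2/d+\|g_z\|/2$. Hence $g_z\le4V/d$, and we let $z\uparrow1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Since $Nh_0=h_0-s$, we have $Th_0=h_0+(\eta(h_0)-1)s$. Applying $\Phi$ and using \eqref{eq:Phi}, we find $\eta(h_0)=1$, and so $Th_0=h_0$. Then $\pi(s)=\eta(h_0)=1$ and $\pi T=\pi N+\eta=\pi$. In particular $(p_k)_{k\ge1}$ is a probability distribution, $p_1\ge\sigma$, and $q_k=\eta(N^kh_0)$. We set
\[
F(z)=\sum_{k\ge1}p_kz^k,\qquad Q(z)=\sum_{k\ge0}q_kz^k,\qquad Z=Q(1)=\pi(h_0)\ge1,\qquad\rho=1+\eps .
\]
Note that $1-F(z)=(1-z)Q(z)$ and
\begin{equation}\label{eq:small}
4H\Lambda\eps\le(1-a)/6 .
\end{equation}
In this proof functions may take complex values.

\smallskip
{\it Step 1: the resolvent of $N$.} Let $W=h_0+V/b$, so that $V/b\le W\le2HV$. By \eqref{eq:drift},
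\[
NW\le h_0-s+\frac{aV+bs}{b}=W-\frac V\Lambda .
\]
With \eqref{eq:small}, this gives
\[
\rho NW\le W-\frac{V}{2\Lambda}\le\Big(1-\frac1{4H\Lambda}\Big)W .
\]
So $\rho N$ has spectral radius less than $1$. Hence $R(z)=\sum_kz^kN^k$ is holomorphic near the closed disc $\{|z|\le\rho\}$, and so are $F(z)=z\,\eta(R(z)s)$ and $Q(z)=\eta(R(z)h_0)$. On this disc $|R(z)f|\le R(\rho)|f|$. Applying $\rho^kN^k$ to $V\le2\Lambda(W-\rho NW)$ and summing, we get
\begin{equation}\label{eq:RV}
R(\rho)V\le2\Lambda W\le4H\Lambda V .
\end{equation}
The resolvent identity gives $R(\rho)=R(1)+\eps R(1)NR(\rho)\le R(1)+\eps R(1)R(\rho)$, and these operators commute. With \eqref{eq:RV} and \eqref{eq:small}, it follows that
\begin{equation}\label{eq:Rs}
R(\rho)s\le h_0+\eps R(\rho)h_0\le\tfrac76HV,\qquad\eta(R(\rho)V)\le\pi(V)+\eps\pi(R(\rho)V)\le\tfrac76\Lambda .
\end{equation}
Since $\pi(W)\le Z+\Lambda/b\le2Z/(1-a)$, we obtain in the same way
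\begin{equation}\label{eq:increments}
Q(\rho)-Q(1)\le\eps\pi(R(\rho)h_0)\le2H\Lambda\eps\,\pi(W)\le\frac Z6,\qquad F(\rho)-1=\eps Q(\rho)\le\frac76\eps Z .
\end{equation}

\smallskip
{\it Step 2: an inequality on the unit circle.} We claim that
\begin{equation}\label{eq:circle}
Z\le|Q(\zeta)|+\frac{|1-F(\zeta)|}{4\eps}\qquad\text{for }|\zeta|=1 .
\end{equation}
Put $w_k=|1-\zeta^k|^2=2\re(1-\zeta^k)$ and $v_k=\eta(N^kV)$, and consider
\[
X=\sum_{k\ge0}v_kw_k,\qquad Y=\sum_{k\ge1}p_kw_k=2\re(1-F(\zeta)).
\]
We have $\sum_kv_k=\pi(V)\le\Lambda$, so $X$ is finite, and $v_{k+1}\le av_k+bp_{k+1}$ by \eqref{eq:drift}. The triangle inequality and convexity give
\[
w_{k+1}\le\big(\sqrt{w_k}+\sqrt{w_1}\big)^2\le\frac{w_k}{\sqrt a}+\frac{w_1}{1-\sqrt a}.
\]
Since $w_0=0$, we deduce
\[
X\le a\sum_{k\ge0}v_kw_{k+1}+bY\le\sqrt a\,X+\frac{\Lambda w_1}{1-\sqrt a}+bY .
\]
Now $1-\sqrt a\ge(1-a)/2$ and $w_1\le Y/\sigma$. Therefore
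\[
X\le\frac{4\Lambda}{\sigma(1-a)^2}Y+2\Lambda Y\le\frac{6\Lambda}{\sigma(1-a)^2}Y=\frac{Y}{4H\eps}.
\]
Finally $q_k\le Hv_k$, so $2(Z-\re Q(\zeta))=\sum_kq_kw_k\le HX\le Y/(4\eps)$. This proves \eqref{eq:circle}.

\smallskip
{\it Step 3: a zero-free region.} Let $1\le|z|\le\rho$ and $\zeta=z/|z|$. The series $F$ and $Q$ have nonnegative coefficients, so $|Q(z)-Q(\zeta)|\le Q(\rho)-Q(1)$ and $|F(z)-F(\zeta)|\le F(\rho)-1$. By \eqref{eq:increments} and \eqref{eq:circle},
\[
|Q(z)|\Big(1+\frac{|1-z|}{4\eps}\Big)=|Q(z)|+\frac{|1-F(z)|}{4\eps}\ge Z\Big(1-\frac16-\frac7{24}\Big)\ge\frac12 .
\]
Also $|F(z)|<1$ for $|z|<1$. Hence the only zero of $1-F$ in $\{|z|\le\rho\}$ is $z=1$, and it is simple. When $|z|=\rho$ we have $|1-z|\ge\eps$, so $|Q(z)|\le|1-F(z)|/\eps$. The last display then gives
\begin{equation}\label{eq:lowerF}
|1-F(z)|\ge2\eps/5\qquad\text{for }|z|=\rho .
\end{equation}

\smallskip
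{\it Step 4: conclusion.} Define
\begin{equation}\label{eq:resolvent}
S(z)=R(z)+\frac{z}{1-F(z)}\,\big(R(z)s\big)\otimes\big(\eta R(z)\big).
\end{equation}
Multiplying by $\mathrm{Id}-zT=\mathrm{Id}-zN-z\,s\otimes\eta$, we see that $S(z)=\sum_nz^nT^n$ for $|z|<1$. By Step~3, the only singularity of $S$ in $\{|z|\le\rho\}$ is a simple pole at $1$, with residue $-h_0\otimes\pi/Z$. The residue theorem yields
\[
T^n-\frac{h_0\otimes\pi}{Z}=\int_0^1z^{-n}S(z)\,\dd u,
\]
where $z=z(u)$ runs once around the circle $\{|z|=\rho\}$ at constant speed. On this circle, \eqref{eq:RV}, \eqref{eq:Rs}, \eqref{eq:lowerF} and $\eps\le1/24$ give
\[
\|S(z)\|\le4H\Lambda+\frac{25}{24}\cdot\frac5{2\eps}\cdot\frac{49}{36}H\Lambda\le\frac{4H\Lambda}{\eps}.\qedhere
\]
\end{proof}

\subsection{Loss of memory: proof of Section~\ref{ssec:memory}}

We couple two solutions by removing from both the same multiple of $\eta$ at each step. If the removed fraction is at most $\vartheta=(1-a)/2$, what remains still satisfies drift inequalities and keeps charging $K$.

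\begin{lem}\label{lem:tight}
There are $a_1\in(0,1)$, $A\ge1$, $l\in\N$ and $\kappa_0>0$, depending only on $\alpha,\beta,\theta,c$, with the following property. Let $(\mu_k)$ be a sequence in $\M_+(V)$ such that $\mu_0(\psi)>0$ and $(1-\vartheta)\mu_kT\le\mu_{k+1}\le\mu_kT$. Then $[\mu_k]\le a_1^k[\mu_0]+A-1$ for all $k$, and
\[
\mu_k(s)\ge\kappa_0\,\mu_k(TV)\qquad\text{as soon as }a_1^{k-l}[\mu_0]\le1 .
\]
\end{lem}

\begin{proof}
Let $\beta_1=(1-\vartheta)\beta=(\alpha+\beta)/2$, $a_1=\alpha/\beta_1$ and $A=1+\theta/(\beta_1-\alpha)$. Put $y_k=[\mu_k]\ge1$ and $x_k=\mu_k(\1_K\psi)/\mu_k(V)$. By \ref{F1} and \ref{F2},
\begin{equation}\label{eq:xy}
y_{k+1}\le(\alpha+\theta x_k)\,y_k/\beta_1 .
\end{equation}
As $x_ky_k\le1$, the first claim follows by induction.

Let $x_*=(\beta_1-\alpha)/(2\theta)$. By \eqref{eq:xy}, $x_j\le x_*$ implies $y_{j+1}\le\frac{1+a_1}2y_j$. Choose $l$ such that $(\frac{1+a_1}2)^lA<1$. If $a_1^{k-l}y_0\le1$, then $k\ge l$ and $y_{k-l}\le A$. Since $y_k\ge1$, we must have $x_j>x_*$ for some $k-l\le j<k$. Besides, for every $i$,
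\[
\mu_{i+1}(\1_K\psi)\ge\tfrac12\mu_i(s)=\frac{c\beta}{2r}\mu_i(\1_K\psi),\qquad\mu_{i+1}(V)\le\mu_i(TV)\le\frac{\alpha+\theta}{r}\mu_i(V).
\]
Hence $x_{i+1}\ge\sigma x_i/2$ and $\mu_i(s)\ge\sigma x_i\,\mu_i(TV)$. The second claim follows with $\kappa_0=\sigma(\sigma/2)^lx_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
Fix $n$ and let $y=\max([\mu],[\mu'])$. Start from $\mu_0=\mu/\mu T^n\psi$ and $\mu_0'=\mu'/\mu'T^n\psi$, and define
\[
t_k=\vartheta\min(\mu_k(s),\mu'_k(s)),\qquad\mu_{k+1}=\mu_kT-t_k\eta,\qquad\mu'_{k+1}=\mu'_kT-t_k\eta .
\]
Since $T\ge s\otimes\eta$, Lemma~\ref{lem:tight} applies to both sequences. The measure to be estimated is $(\mu_0-\mu_0')T^n=\mu_n-\mu_n'$. By induction, $e_k=\mu_k(T^{n-k}\psi)$ equals $\mu_k'(T^{n-k}\psi)$ for $k\le n$, and
\[
e_0=1,\qquad e_{k+1}=e_k-t_km_{n-k-1}.
\]
Let $k_0$ be the smallest integer with $a_1^{k_0-l}y\le1$, so that $a_1^{-k_0}\le a_1^{-l-1}y$. For $k_0\le k<n$, Lemma~\ref{lem:prelim} {\it i)} and Lemma~\ref{lem:tight} give
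\[
d_{n-k-1}\,e_k\le m_{n-k-1}\min\big(\mu_k(TV),\mu_k'(TV)\big)\le\frac{t_km_{n-k-1}}{\vartheta\kappa_0}.
\]
Set $\kappa=\min(\vartheta\kappa_0,\Lambda^{-1}\log(1/a_1))$ and $E_n=\exp(-\kappa\sum_{j<n}d_j)$. We have shown that $e_{k+1}\le\exp(-\kappa d_{n-k-1})e_k$ for $k_0\le k<n$, while $e_{k+1}\le e_k$ for all $k<n$. Moreover $\exp(-\kappa d_j)\ge a_1$ for all $j$, because $d_j\le\Lambda$. Thus $a_1^n\le E_n$ and $e_n\le\min(1,a_1^{-k_0}E_n)$. Consequently,
\[
\mu_n(V)=[\mu_n]\,e_n\le(a_1^ny+A)\,e_n\le\big(1+Aa_1^{-l-1}\big)\,y\,E_n .
\]
The same bound holds for $\mu_n'(V)$, and we add the two.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

We use twice the following elementary fact. If $\chi:\TT\to[0,\infty)$ is locally bounded, $\chi(t+u)=\chi(t)\chi(u)$ and $\chi(\tau)=r$, then $\chi(t)=r^{t/\tau}$.

\begin{proof}[Proof of Theorem~\ref{th:main} i)]
By Proposition~\ref{prop:horizon}, we may apply Proposition~\ref{prop:gap} with $H=4/d$. The corresponding $\eps$ is the one in \eqref{eq:eps}. Set
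\[
h=\frac{h_0}{\|h_0\|},\qquad\gamma=\frac{\pi}{\pi(h)},\qquad\lambda=\frac{\log r}{\tau}.
\]
Since $h_0\ge s$ and $\pi\ge\eta$, we have $h>0$ on $K$ and $\gamma(\psi)>0$. The operator $h\otimes\gamma=\lim T^n$ commutes with every $M_t$. Hence $M_th=\chi(t)h$ and $\gamma M_t=\chi(t)\gamma$ with $\chi(t)=\gamma(M_th)$, and the fact above gives $\chi(t)=\e^{\lambda t}$. For $t=n\tau+u$ with $0\le u<\tau$,
\[
\e^{-\lambda t}M_t-h\otimes\gamma=\e^{-\lambda u}M_u\,(T^n-h\otimes\gamma).
\]
Together with $r\ge\beta$, this proves \eqref{eq:main}.

Let $(\gamma',h',\lambda')$ be an eigentriplet with $\gamma'(\psi)>0$. Integrating \ref{F2} against $\gamma'$ gives $\e^{\lambda'\tau}\ge\beta$. Integrating \ref{F1} then gives $\gamma'(K)>0$. So $\gamma'(h)>0$, which forces $\lambda'=\lambda$. By \eqref{eq:main}, $\gamma'=\gamma'(h)\gamma$ and $h'=\gamma(h')h$, and the normalization yields uniqueness.
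\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} ii)]
We adapt the argument of \cite{BCGM,CV16}. Replacing $M_t$ by $\e^{-\lambda t}M_t$, we assume $\lambda=0$. Let $L=4\gamma(V)\ge4$ and $K=\{V\le Lh\}$. Choose $t>0$ such that $\|M_u-h\otimes\gamma\|\le1/(4L)$ for $u\ge t$, and let $\tau=2t$. Then
\[
M_\tau V\le\frac V{4L}+\gamma(V)h\le\frac V2+\gamma(V)\1_Kh,
\]
which is \ref{F1}. Condition \ref{F2} is clear, and $d_n\ge1$ for any probability measure $\nu$ on $K$.

To prove \ref{F3}, consider the Markov kernel $Pf=M_t(fh)/h$ on $\{h>0\}$ and its invariant probability measure $\varpi=\gamma(\cdot\,h)$. We have $\varpi(K^c)\le\gamma(V)/L=1/4$, and the total mass of $|\delta_xP-\varpi|$ is at most $V(x)/(4Lh(x))$. Define
\[
\xi(B)=\sup\sum_i\int|P(y,B_i)-\varpi(B_i)|\,\varpi(\dd y),
\]
where the supremum runs over the finite measurable partitions $(B_i)$ of $B$. This set function is additive and bounded by $2\varpi$, so it is a measure. Its mass is at most $\gamma(V)/(4L)=1/16$. For $x\in K$, the measure $\varpi_x=(\varpi-\delta_xP)_+$ is bounded by $\varpi$ and has mass at most $1/4$. Hence $\varpi_xP\le\frac14\varpi+\xi$ and
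\[
\delta_xP^2\ge(\varpi-\varpi_x)P\ge\tfrac34\varpi-\xi .
\]
Thus $\delta_xP^2$ dominates the restriction of $(\frac34\varpi-\xi)_+$ to $K$, whose mass is at least $\frac9{16}-\frac1{16}=\frac12$. We let $\nu$ be this restriction, normalized. As $M_\tau(fh)\ge hP^2f$ on $K$ for $f\ge0$, \ref{F3} holds with $c=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dicho}]
Suppose first that $h_0\in\B(V)$. By Proposition~\ref{prop:gap}, $T^n\psi$ converges in $\B(V)$ to a positive multiple of $h_0$. So the positive numbers $d_n=\eta(T^n\psi)/\|T^n\psi\|$ converge to $1/\|h_0\|$, and (a) holds.

Suppose now that $h_0\notin\B(V)$. Then $N$ has spectral radius $1$, and Lemma~\ref{lem:krein} gives a positive functional $\Psi$ with $\Psi(V)=1$ and $\Psi N=\Psi$. By \eqref{eq:drift}, $\Psi(s)\ge1/\Lambda$. Lemma~\ref{lem:prelim} {\it i)} and {\it iv)} yield, for $n\ge1$,
\begin{equation}\label{eq:growth}
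\frac{m_n}{d_n}=\|T^n\psi\|\ge\Psi(T^n\psi)\ge\frac1\Lambda\sum_{k<n}m_k .
\end{equation}
The sequence $(m_n)$ is bounded and $m_0=1$. So $m_n/\sum_{k<n}m_k\to0$, whether or not $\sum m_k$ converges, and thus $d_n\to0$. Let $I=\{n_1<\dots<n_j\}$, $\Sigma_0=1$ and $\Sigma_i=1+m_{n_1}+\dots+m_{n_i}$. By \eqref{eq:growth}, $\Sigma_i\ge(1+d_{n_i}/\Lambda)\Sigma_{i-1}$. Since $\Sigma_j\le1+\Lambda j$, we obtain \eqref{eq:product}, and (b) holds.

Finally, if $nd_n\ge\Lambda'>\Lambda$ for large $n$, the product in \eqref{eq:product} over $I=\{1,\dots,n\}$ is at least of order $n^{\Lambda'/\Lambda}$. This rules out (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nogap}]
We first check that $\pi(s)=1$. If $h_0\in\B(V)$, this is part of Proposition~\ref{prop:gap}. Otherwise \eqref{eq:growth} gives $m_n\ge d_n/\Lambda$, so $\sum m_n=\infty$. By Lemma~\ref{lem:prelim} {\it iii)} and {\it iv)}, $0\le(1-\pi(s))\sum_{j\le n}m_j\le\Lambda$ for all $n$, and again $\pi(s)=1$.

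It follows that $\pi T=\pi$. Let $\bar\gamma=\pi/\pi(\psi)$, which satisfies $[\bar\gamma]\le\Lambda$. Proposition~\ref{prop:memory} with $\mu'=\bar\gamma$ gives the convergence estimate. In particular, every eigenmeasure $\mu\in\M_+(V)$ of $T$ with $\mu(\psi)>0$ is a multiple of $\bar\gamma$, which proves uniqueness.

For $t\in\TT$, the measure $\mu=\bar\gamma M_t$ is invariant under $T$. It is nonzero, since $\mu M_{n\tau-t}=r^n\bar\gamma$ for $n\tau\ge t$. By \eqref{eq:drift}, $\mu(V)\le\Lambda\mu(s)$, so $\mu(\psi)>0$. Hence $\bar\gamma M_t=\chi(t)\bar\gamma$ for some $\chi(t)$, and $\chi(t)=r^{t/\tau}$ as before.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Convergence to quasi-stationary distributions}

Let $P$ be a positive kernel, for instance that of a killed Markov chain. Let $0\le\psi\le V$, let $K$ be a measurable set with $\inf_K\psi/V>0$, and put $w=\1_K\psi$. We assume that:
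\begin{itemize}
\item $PV\le\alpha V+\theta w$ and $P\psi\ge\beta\psi$, with $\beta>\alpha>0$ and $\theta>0$;
\item $P^m\ge w\otimes\eta_0$ for some $m\ge1$ and some nonzero $\eta_0\in\M_+(V)$ carried by $K$;
\item for each $x\in K$, $P^nw(x)>0$ for all large $n$.
\end{itemize}
These are conditions (G2), (G1) and (G4) of \cite{CV20}. The remaining condition (G3) of that paper requires the boundedness of
\[
\mathcal H_n=\frac{\sup_K(P^nV/V)}{\inf_K(P^nV/V)} .
\]

\begin{coro}\label{cor:qsd}
If $\mathcal H_n=o(n)$, then $(P^n)_{n\in\N}$ has an eigentriplet such that $\e^{-\lambda n}P^n$ converges to $h\otimes\gamma$ exponentially fast in operator norm. Moreover $(\mathcal H_n)$ is bounded.
\end{coro}

\begin{proof}
We first bring the drift and the minorization to a common time. With $\Theta=\theta/(\beta-\alpha)$, the drift conditions give
\begin{equation}\label{eq:iterated}
P^nV\le\alpha^nV+\theta\sum_{j<n}\alpha^{n-1-j}P^jw\le\alpha^nV+\Theta P^n\psi .
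\end{equation}
The third assumption implies $\eta_0(P^nw)>0$ for all large $n$. Since $P^{n+2m}\ge\eta_0(P^nw)\,w\otimes\eta_0$, there is $m'$ such that $P^n\ge c_n\,w\otimes\eta_0$, with $c_n>0$, for all $n\ge m'$.

Choose $l\ge1$ with $4\Theta\alpha^l\le\beta^l$, and let $p=l+m'$. If $\mu\in\M_+(V)$ satisfies $\mu(V)\le2\Theta\mu(\psi)$, then $\beta^l\mu(\psi)\le\mu(P^lV)$ and \eqref{eq:iterated} give
\[
\theta\sum_{j<l}\alpha^{l-1-j}\mu(P^jw)\ge\beta^l\mu(\psi)/2 .
\]
We also have $\mu P^p\ge c_{p-j}\,\mu(P^jw)\,\eta_0$ for each $j<l$. So there is $c'>0$ such that
\begin{equation}\label{eq:minor}
\mu(V)\le2\Theta\mu(\psi)\quad\Longrightarrow\quad\mu P^p\ge c'\mu(\psi)\,\eta_0 .
\end{equation}
Take $k$ so large that $K'=\{\alpha^kV\le\Theta P^k\psi\}$ contains $K$ and $\alpha'=2\|P^p\|\alpha^k<\beta^{k+p}$. Set $\tau=k+p$, $\psi'=P^k\psi/\|P^k\psi\|$ and $\nu'=\eta_0(\cdot\,\psi')/\eta_0(\psi')$. By \eqref{eq:iterated},
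\[
P^\tau V\le\|P^p\|\,P^kV\le\alpha'V+\|P^p\|\,\Theta\,\1_{K'}P^k\psi,\qquad P^\tau\psi'\ge\beta^\tau\psi' .
\]
For $x\in K'$, \eqref{eq:minor} applies to $\mu=\delta_xP^k$ and gives $\delta_xP^\tau\ge c'P^k\psi(x)\,\eta_0$. Hence \ref{F1}--\ref{F3} hold at time $\tau$ for $(\psi',K',\nu')$ and suitable constants.

The corresponding $d_n$ is a fixed positive multiple of $\eta_0(P^j\psi)/\|P^j\psi\|$, where $j=n\tau+k$. The proof of Lemma~\ref{lem:prelim} {\it i)} uses only the drift conditions, so $\|P^j\psi\|=\sup_KP^j\psi/V$. On $K$, \eqref{eq:iterated} gives $P^j\psi\le P^jV\le(\Theta+\sup_KV/\psi)P^j\psi$. Thus $d_n\mathcal H_{n\tau+k}$ is bounded below by a positive constant, $nd_n\to\infty$, and Theorem~\ref{th:dicho} gives the convergence, with $h>0$ on $K$. Finally $\e^{\lambda m}h\ge\eta_0(h)w$ shows that $\inf_Kh/V>0$, so $(\mathcal H_n)$ is bounded.
\end{proof}

\subsection{Perturbations of a semigroup}

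\begin{coro}\label{cor:perturb}
Assume \ref{F1}--\ref{F3} and, for some $d\in(0,1]$, that $d_n\ge d$ for $1\le n\le n_1=\lceil48\Lambda/d\rceil\lceil\log_2(4\Lambda)\rceil$. Let $\widetilde M$ be a semigroup such that
\[
M_\tau\le\widetilde M_\tau\le2^{1/n_1}M_\tau .
\]
Then $\widetilde M$ satisfies Assumption F, with $(\alpha,\theta,d)$ replaced by $(\frac{\alpha+\beta}2,2\theta,\frac d2)$. The resulting constant in \eqref{eq:eps} is at least $\eps/80$.
\end{coro}

\begin{proof}
Since $\Lambda\ge1/(1-a)$, we have $2^{1/n_1}\le1+1/n_1\le1+(1-a)/2$. This gives \ref{F1}, while \ref{F2} and \ref{F3} are inherited from $M$. The constant $\Lambda$ becomes $4\Lambda$, so the new horizon is $n_1$. For $n\le n_1$ we have $M_{n\tau}\le\widetilde M_{n\tau}\le2M_{n\tau}$, which gives \ref{F4}. The last claim follows from \eqref{eq:eps} and $\beta\le\alpha+\theta$.
\end{proof}

For example, if $M_tf(x)=\mathbb E_x[f(X_t)\exp(\int_0^tg(X_u)\,\dd u)]$ satisfies these hypotheses, one may add to the potential $g$ any measurable function whose oscillation is at most $(\log2)/(n_1\tau)$.

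\subsection{Optimality}

In the following examples $\TT=\N$, $\tau=1$, $\psi=\1$, and we write $M=M_1$.

\smallskip
{\it The horizon and the threshold.} On $\X=K=\{1,2\}$, take $V=\1$, $\nu=\delta_2$ and
\[
M=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad c\in(0,1].
\]
Conditions \ref{F1}--\ref{F3} hold with $\alpha=1/2$, $\beta=1$ and $\theta=1/2+c$, so that $\Lambda=2+1/c$. The conclusion of Theorem~\ref{th:main} {\it i)} fails for this Jordan block. Here $d_n=1/(1+cn)$. Hence $d_n\ge d$ for all $n\le(\Lambda-2)(1/d-1)$, and $nd_n\to\Lambda-2$. So the horizon $n_0$ is optimal up to a factor of order $\log\Lambda$ when $\Lambda\ge3$ and $d\le1/2$, and the threshold $\Lambda$ in Theorem~\ref{th:dicho} is optimal up to the additive constant $2$.

\smallskip
{\it The three exponents.} In the next three examples $\beta=1$ and $\lambda=0$. So \eqref{eq:main} forces every eigenvalue of $M$ other than $1$ to have modulus at most $1/(1+\eps)$. Each example lets one of $d$, $c$, $\beta-\alpha$ tend to zero and keeps the other constants fixed.

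(1) Take $\X$, $K$, $V$ and $\nu$ as above, and $M=\left(\begin{smallmatrix}1-d&1\\0&1\end{smallmatrix}\right)$. By induction $M^n\1\le1/d$, so Assumption F holds with $\alpha=1/2$, $\theta=3/2$ and $c=1$. The second eigenvalue is $1-d$. Thus the exponent of $d$ is optimal.

(2) On $\X=\{1,2,3\}$, take $K=\{1,2\}$, $V=(1,1,2)$, $\nu=\delta_1$ and
\[
M=\begin{pmatrix}c&1-c&0\\c&0&1-c\\0&1&0\end{pmatrix}.
\]
Assumption F holds with $\alpha=1/2$, $\theta=3/2$ and $d=1$. The eigenvalues other than $1$ solve $x^2+(1-c)x-c(1-c)=0$, and one of them is $-1+c^2+O(c^3)$. Thus the exponent of $c$ is optimal.

(3) The last example is the nearly periodic chain discussed in \cite[Section 3.1]{Bax} and \cite{Jer}. On $\{0,\dots,n-1\}$, it moves from $j\ge1$ to $j-1$, and from $0$ to $0$ or $n-1$ with probability $1/2$ each. Assumption F holds with $V(j)=2^{j/n}$, $K=\{0\}$, $\nu=\delta_0$, $\alpha=2^{-1/n}$, $\theta=1$, $c=1/2$ and $d=1$. If $\e^w+\e^{nw}=2$, then $j\mapsto\e^{jw}$ is an eigenfunction with eigenvalue $\e^{-w}$. For large $n$, the map $w\mapsto(2\mathrm i\pi+\log(2-\e^w))/n$ is a contraction of the disc $\{|w|\le10/n\}$. Its fixed point satisfies $(n+1)w=2\mathrm i\pi-w^2+O(n^{-3})$, so that $\re w\sim4\pi^2/n^3$. Since $\beta-\alpha\sim(\log2)/n$, the exponent of $\beta-\alpha$ is optimal.

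\smallskip
{\it The condition $\sum d_n=\infty$.} Let $(u_n)_{n\ge1}$ be any positive, nonincreasing and summable sequence. We use Kingman's house-of-cards model \cite{Kin} to build a kernel with $\inf d_n/u_n>0$ and no eigenmeasure in $\M_+(V)$. Let $\X=K=\{x_j=1-2^{-j}:j\ge1\}$ and $V=\1$. Let $\nu(\{x_j\})=u_{2^{j-1}}/D$, where $D$ is the normalizing constant. By Cauchy's condensation test, $J=\int(1-x)^{-1}\nu(\dd x)$ is finite. Set $c=1/J$ and
\[
Mf(x)=xf(x)+\tfrac c2\nu(f).
\]
Conditions \ref{F1}--\ref{F3} hold with $\alpha=1/4$, $\beta=1/2$ and $\theta=2$. We have
\[
M^n\1(x)=x^n+\frac c2\sum_{k<n}x^k\,\nu(M^{n-1-k}\1).
\]
Integrating and summing over $n$ gives $\sum_n\nu(M^n\1)\le2J$, and then $M^n\1\le2$. For $2^{j-1}\le n<2^j$, it follows that $d_n\ge\frac12x_j^n\,\nu(\{x_j\})\ge u_n/(8D)$. Now suppose that a probability measure satisfies $\gamma M=\rho\gamma$. Then $(\rho-x_j)\gamma(\{x_j\})=\frac c2\nu(\{x_j\})>0$ for all $j$. This implies $\rho\ge1$ and $1=\gamma(\X)\le cJ/2=1/2$, a contradiction.

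\subsection{Comments and perspectives}

We do not know whether the factor $\lceil\log_2\Lambda\rceil$ in \ref{F4} can be removed. It comes only from the choice of $n$ after \eqref{eq:convolved}. The examples show that each exponent in \eqref{eq:eps} is optimal. They do not show that the product is attained when several parameters degenerate together, and we have not optimized the numerical constants. Finally, the proof of Proposition~\ref{prop:horizon} uses homogeneity in time through the renewal identities. It would be interesting to find a finite-horizon criterion in the varying environments of \cite{BCG}.

\section{Appendix}

The following lemma belongs to the classical theory of Krein and Rutman \cite{KR}. It requires no compactness, because the functional need not be given by a measure.

\begin{lem}\label{lem:krein}
Let $A$ be a positive bounded operator on $\B(V)$ with spectral radius $1$. There is a positive linear functional $\Phi$ on $\B(V)$ such that $\Phi(V)=1$ and $\Phi(Af)=\Phi(f)$ for all $f\in\B(V)$.
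\end{lem}

\begin{proof}
For $z\in(0,1)$, let $W_z=\sum_kz^kA^kV$. We have $V\le W_z\le\|W_z\|V$ and
\[
zAW_z=W_z-V\le(1-1/\|W_z\|)\,W_z .
\]
So the spectral radius $z$ of $zA$ is at most $1-1/\|W_z\|$, that is, $\|W_z\|\ge1/(1-z)$. Choose $x_z$ such that $W_z(x_z)\ge\|W_z\|V(x_z)/2$, and set $\Phi_z(f)=\sum_kz^kA^kf(x_z)/W_z(x_z)$. This functional is positive, $\Phi_z(V)=1$, and
\[
|\Phi_z(f)-z\Phi_z(Af)|=|f(x_z)|/W_z(x_z)\le2(1-z)\|f\| .
\]
By the Banach--Alaoglu theorem, $(\Phi_z)$ has a weak-$*$ cluster point as $z\uparrow1$, and this cluster point has the required properties.
\end{proof}

\end{document}
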